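# ON THE LOG-RANK CONJECTURE FOR MATRICES WITH SYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a matrix of zeros and ones, of rank $r$. The log-rank conjecture of Lovász and Saks asserts that the communication complexity of $M$ is bounded by a power of $\log r$. We prove the conjecture for all circulant, Toeplitz and Hankel matrices. We also prove it when the symmetries of $M$ include a group of bounded Prüfer rank acting transitively on the rows, and when they act primitively on a set of rows whose size is not a prime power.

## 1. Introduction

Two players know a matrix $M$ with entries in $\{0,1\}$. Alice is given a row and Bob a column, and they wish to find the entry where these meet. Let $D(M)$ be the number of bits they must exchange in the worst case, using the best deterministic protocol. *If $M$ has rank $r\ge 2$ over $\mathbb Q$, is $D(M)$ bounded by a fixed power of $\log r$, up to a constant factor?* The log-rank conjecture, which goes back to Lovász and Saks [LS], says that it is.

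We study this question for matrices with symmetry, beginning with the circulants. Up to the order of the rows, these are the matrices $(f(x+y))$ with $x,y\in\mathbb Z/N$. If $N$ is prime and $f$ is not constant, the irreducibility of the cyclotomic polynomial forces $r=N$, and Alice may simply send $x$.

For composite $N$ the situation is quite different. Let $q_0,\dots,q_{m-1}$ be the first $m$ primes exceeding $m$, let $N=mq_0\cdots q_{m-1}$, and put $f(x)=1$ exactly when $q_a\mid x$, where $a$ is the residue of $x$ modulo $m$. The rank is at most $m\sum q_a=O(m^3\log m)$, but there are at least $2^m$ distinct rows. Here the players should first exchange residues modulo $m$, and only then decide which prime to look at. We shall see that an adaptive procedure of this kind always exists.

Let a finite group $G$ act transitively on the rows of $M$. We call $M$ *$G$-invariant* if its column space is stable under this action. This holds whenever each element of $G$, together with a suitable permutation of the columns, preserves $M$. Examples are the group matrices $(f(xy))_{x,y\in G}$ and the adjacency matrices of vertex-transitive graphs. The *Prüfer rank* of $G$ is the least $k\geq 1$ such that every subgroup of $G$ can be generated by $k$ elements.

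**Main Theorem.** *Let $M$ be a matrix of zeros and ones, of rank at most $r$, where $r\ge2$.*

(A) *If $M$ is a circulant, Toeplitz or Hankel matrix, then $D(M)=O(\log^3 r)$.*

(B) *If $M$ is $G$-invariant and $G$ has Prüfer rank $k$, then $D(M)=O(k^{17}\log^5 r)$. If $G$ is also abelian, then $D(M)=O(k\log^3 r)$.*

(C) *If $M$ is $G$-invariant, $G$ is primitive on the rows, and the number of rows is not a prime power, then $D(M)=O(\log^6 r)$.*

The implied constants are absolute, and the size of $M$ does not enter. The exponent $3$ in (A) cannot be replaced by any number below $2$ (see (6.1)). By a theorem of Guralnick [Gu] and Lucchini [Lu], a finite group whose Sylow subgroups are $d$-generated is $(d+1)$-generated. Thus the first bound in (B) applies to every group whose order is divisible by no $k$th power of a prime.

We do not prove the conjecture for arbitrary matrices. In particular, (B) gives nothing new for $G=(\mathbb Z/2)^n$, the well-known case of XOR functions.

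The proof turns a bound on the rank into a bound on the degree of certain Boolean functions. Since the column space is defined over $\mathbb Q$, a root of unity of order $e$ can occur in it only together with all its $\varphi(e)$ conjugates. For a cyclic group, each character that occurs therefore involves only $O(\log r)$ primes. We then treat the primes as separate coordinates, as is done in the theory of vanishing sums of roots of unity (see [LL: §2]).

The necessary tools are collected in §2. In §3 we treat abelian groups and prove (A), by elementary means. In §4 we show, for two classes of nonabelian groups, that each column is constant on a large coset through any given point. Parts (B) and (C) follow in §5, where the classification of finite simple groups is used. A lower bound for circulants is given in §6, and an application to graph colouring in §7.

The best general estimate known to us is $D(M)=O(\sqrt r)$, due to Sudakov and Tomon [ST], who sharpened a theorem of Lovett [Lo]. We know of no earlier polylogarithmic bound for any of the three classes above. The conjecture is known for symmetric XOR functions [ZS], for XOR functions of bounded degree over $\mathbb F_2$ [TWXZ], and for AND functions of $n$ variables up to a factor $\log n$ [KLMY]. Our arguments draw on the theory of decision trees. The counting of sensitive blocks is due to Nisan [Ni] and Nisan and Szegedy [NS], and the protocol in §3 adapts an argument of Midrijānis [Mi]. Dafni, Filmus, Lifshitz, Lindzey and Vinyals [DFLLV] extended that theory to the symmetric group, and (4.3) below is a version of their certificate bound for products of simple groups.

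All logarithms are to the base $2$. We write $\varphi$ for Euler's function, and $\Omega(e)$ for the number of prime factors of $e$, counted with multiplicity. Groups are finite and are written multiplicatively, except for $\mathbb Z/N$. Throughout §§2–5, $M$ has rank at most $r$, and $r\ge2$.

## 2. Invariant Column Spaces

Let $M$ be $G$-invariant, and fix a row $x_0$. Form the matrix whose rows are indexed by $G$, the row $g$ being the row $gx_0$ of $M$. This only repeats rows, so it changes neither the rank nor $D$. We may thus regard each column as a function $f:G\to\{0,1\}$. The rational column space $V$ is then stable under left translations.

Decompose $V\otimes\mathbb C=V_1\oplus\cdots\oplus V_s$ into irreducible $G$-modules, where $s\le r$. Let $N_i$ be the kernel of the action on $V_i$. Every column has an expression

$$f=f_1+\cdots+f_s,\qquad f_i\in V_i, \tag{2.1}$$

and $f_i$ is constant on the cosets of the normal subgroup $N_i$. Replacing $G$ by a quotient, *we shall always assume that $\bigcap N_i=1$.* This does not increase the Prüfer rank. It also preserves the properties of being abelian and of being a direct product of nonabelian simple groups.

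**Lemma 2.2.** *If some $g\in G$ has a primitive $e$th root of unity as an eigenvalue on some $V_i$, then $\varphi(e)\le r$. Consequently $e\le 2r^2$ and $\Omega(e)\le 1+\log r$.*

**Proof.** The characteristic polynomial of $g$ on $V$ has rational coefficients, so it is divisible by the $e$th cyclotomic polynomial. The other assertions follow from $e\le 2\varphi(e)^2$ and $2^{\Omega(e)-1}\le\varphi(e)$. □

We shall exploit (2.1) by restricting $f$ to suitable cubes in $G$.

**Lemma 2.3.** *Let $b\ge1$, and let $F:\{0,1\}^b\to\{0,1\}$ be a sum of complex-valued functions, each depending on at most $w$ of the variables.*

(1) *If $F$ takes some value at exactly one point, then $b\le w$.*

(2) *If $F(z)\ne F(0)$ for all $b$ unit vectors $z$, then $b\le 2w^2$.*

**Proof.** If $b>w$, every summand omits a variable, so $\sum_z(-1)^{z_1+\cdots+z_b}F(z)=0$. In the situation of (1), this sum is $\pm1$, which proves (1). For (2), note that the multilinear polynomial representing $F$ has degree at most $w$. The theorem of Nisan and Szegedy [NS] states that a Boolean function satisfying the hypothesis of (2) has degree at least $\sqrt{b/2}$. □

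The next lemma is a case of a theorem of Lovász and Saks [LS]. We include its short proof.

**Lemma 2.4.** *Let $L\geq 2$, and let $\mathcal H$ be a family of at most $L$ subgroups of $G$, each of index at most $L$. Suppose that for every column $f$ and every $x\in G$ there is $H\in\mathcal H$ such that $f$ is constant on $xH$. Then $D(M)=O(\log r\cdot\log L)$.*

**Proof.** For each left coset $A$ of a member of $\mathcal H$, let $B$ be the set of columns vanishing on $A$. This gives at most $L^2$ zero blocks $A\times B$, which cover all the zeros of $M$.

Suppose the players know that their entry lies in a submatrix $M'$ of rank $\rho$. If $\rho=0$, they are done. Otherwise consider, for each zero block, the rows of $M'$ in $A$ and the columns of $M'$ in $B$. Since these two submatrices meet in zeros, their ranks add up to at most $\rho$.

Alice names, if she can, a block such that $A$ contains her row and the first rank is at most $\rho/2$. Failing this, Bob names, if he can, a block such that $B$ contains his column and the second rank is at most $\rho/2$. If neither can do so, the entry lies in no zero block, and is $1$. In the other cases they continue with a submatrix of at most half the rank. There are $O(\log r)$ rounds, each costing $O(\log L)$ bits. □

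## 3. Abelian Groups and Toeplitz Matrices

For abelian groups we can describe a protocol directly. We write $G^n$ for the subgroup of $n$th powers.

**Theorem 3.1.** *If $M$ is $G$-invariant, where $G$ is abelian and is generated by $k$ elements, then $D(M)=O(k\log^3r)$.*

**Proof.** Each $V_i$ is spanned by a character $\chi_i$, whose order satisfies the bounds in (2.2). Suppose Alice holds $x$ and Bob holds $f$. At the start of round $j$, both will know an integer $n_j$ and the coset $xK$, where $K=G^{n_j}$. Initially $n_1=1$.

Bob takes a representative $u$ of this coset and expands $h\mapsto f(uh)$ in characters of $K$. The set of characters that occur does not depend on $u$, and each of them is the restriction of some $\chi_i$. If $f$ is constant on the coset, Bob announces its value. Otherwise, let $\psi$ be a character of largest order among those that occur. Its order $e_j$ satisfies $1<e_j\le2r^2$.

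Bob sends $e_j$. The players put $n_{j+1}=n_je_j$, and Alice specifies $xG^{n_{j+1}}$ inside $xG^{n_j}$. As $[G^{n_j}:G^{n_{j+1}}]\le e_j^k$, the round costs $O(k\log r)$ bits. It remains to bound the number $b$ of such rounds.

*Step 1. For each $j\le b$ there is $g_j\in G^{n_j}$ such that $f(xg_j)\ne f(x)$, and every prime dividing the order of $g_j$ divides $e_j$.* Let $Q$ be the product of the Sylow subgroups of $K$ for the primes dividing $e_j$. Any character of $K$ other than $\psi$ which agrees with $\psi$ on $Q$ has the form $\psi\theta$, where $\theta\neq1$ has order prime to $e_j$. Such a character has order greater than $e_j$, so it does not occur. Hence the nontrivial character $\psi|_Q$ has a nonzero coefficient in the restriction of $h\mapsto f(xh)$ to $Q$. This restriction is therefore not constant, and we can choose $g_j\in Q$.

*Step 2. For each $i$, there are at most $1+\log r$ indices $j$ with $\chi_i(g_j)\ne1$.* Let $d_j$ be the order of the restriction of $\chi_i$ to $G^{n_j}$. Then $d_{j+1}=d_j/\gcd(d_j,e_j)$. The order of $\chi_i(g_j)$ divides $d_j$ and involves only primes dividing $e_j$. So if $\chi_i(g_j)\ne1$, then $d_{j+1}$ is a proper divisor of $d_j$. This happens at most $\Omega(d_1)\le1+\log r$ times.

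Now consider $F(z)=f(xg_1^{z_1}\cdots g_b^{z_b})$. By (2.1) and Step 2, $F$ is a sum of functions of at most $1+\log r$ variables each. By Step 1 and (2.3)(2), we have $b\le2(1+\log r)^2$. □

This covers the circulants. A Toeplitz or Hankel matrix need not have any symmetry, but we shall see that a small rank forces it to be periodic away from its border.

For a sequence $\beta:\mathbb Z\to\mathbb Q$, let $\ell(\beta)$ be the dimension of the span of all its shifts. Clearly

$$\ell(\beta\pm\beta')\le\ell(\beta)+\ell(\beta'),\qquad \ell(\beta\beta')\le\ell(\beta)\,\ell(\beta'). \tag{3.2}$$

If $\ell(\beta)$ is finite, the shift is an invertible operator on this span. Its characteristic polynomial gives a recurrence of order $\ell(\beta)$ which can be run in both directions. Thus $\beta=0$ as soon as $\ell(\beta)$ consecutive terms vanish. If $\beta$ takes only finitely many values, then some block of $\ell(\beta)$ consecutive terms repeats, so $\beta$ is periodic.

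**Proposition 3.3.** *Let $M=(a_{i+j})$, where $0\le i<m$ and $0\le j<n$, be a Hankel matrix of zeros and ones of rank at most $r$. Suppose $n>r$ and $m\ge r^2+3r$. Then there is a periodic sequence $\beta$ of zeros and ones, with $\ell(\beta)\le r$, such that $a_{i+j}=\beta_{i+j}$ whenever $r\le i<m-r$ and $0\le j<n$.*

**Proof.** For $0\le j<n-r$, the columns $j,\dots,j+r$ are linearly dependent. So there is a relation
$$c_ua_{i+j+u}+\cdots+c_va_{i+j+v}=0\qquad(0\le i<m),$$
with $0\le u\le v\le r$ and $c_uc_v\ne0$. Running this recurrence in both directions, we obtain a sequence $\beta^{(j)}$ with $\ell(\beta^{(j)})\le r$ which agrees with $a$ on the interval $I_j=[j+r,\,j+m-1]$. (If $u=v$, take $\beta^{(j)}=0$.)

The sequence $(\beta^{(j)})^2-\beta^{(j)}$ vanishes on $I_j$, which has $m-r\ge r^2+r$ elements. By (3.2), it vanishes identically. Thus $\beta^{(j)}$ consists of zeros and ones, and is periodic.

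Similarly, $\beta^{(j)}-\beta^{(j+1)}$ vanishes at $m-r-1\ge2r$ consecutive places, and hence everywhere. So all the $\beta^{(j)}$ are the same sequence $\beta$. It agrees with $a$ on $\bigcup I_j=[r,\,m+n-r-2]$, as required. □

**Corollary 3.5.** *Part* (A) *of the Main Theorem holds.*

**Proof.** Circulants are Toeplitz matrices, and these become Hankel matrices when the rows are reversed. So let $M$ be an $m\times n$ Hankel matrix. If $n\le r$ or $m<r^2+3r$, one player sends his or her input in $O(\log r)$ bits, and the other answers.

Otherwise (3.3) applies. If Alice holds one of the first $r$ or last $r$ rows, she names it and Bob answers. If not, the players reduce their inputs modulo a period $N$ of $\beta$. They then apply (3.1), with $k=1$, to the matrix $(\beta_{x+y})_{x,y\in\mathbb Z/N}$, which has rank $\ell(\beta)\le r$. □

## 4. The Certificate Theorems

For nonabelian groups we shall use (2.4). A coset $xH$ on which a column $f$ is constant may be thought of as a certificate for the value $f(x)$, and we need certificates of small index. In the first result, elements of coprime orders play the part of disjoint sets of variables. They are not required to commute.

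**Theorem 4.1.** *Suppose that $G$ has Prüfer rank at most $k$, and that $[G:N_i]\le R$ for all $i$. Put $w=\lfloor\log R\rfloor$. For every column $f$ and every $x\in G$, there is an intersection $K$ of at most $2kw^3$ of the $N_i$ such that $f$ is constant on $xK$.*

**Proof.** Let $h_1,\dots,h_b\in G$ have pairwise coprime orders. Since $[G:N_i]$ has at most $w$ prime divisors, at most $w$ of the $h_j$ lie outside $N_i$. As $N_i$ is normal, $f_i(xh_1^{z_1}\cdots h_b^{z_b})$ depends only on the corresponding variables. Therefore (2.3) applies to the function $f(xh_1^{z_1}\cdots h_b^{z_b})$. We use this twice below.

*Step 1. For each prime $p$, some intersection $K(p)$ of at most $k$ of the $N_i$ has order prime to $p$.* Let $P$ be a Sylow $p$-subgroup of $G$, and let $A$ be the group of central elements of $P$ of order dividing $p$. This is a vector space of dimension at most $k$ over $\mathbb F_p$. Since $\bigcap N_i=1$, we can cut it down to $1$ by intersecting with at most $k$ of the $N_i$. Let $K(p)$ be their intersection.

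Every nontrivial normal subgroup of $P$ meets $A$ nontrivially, so $K(p)\cap P=1$. But $K(p)$ is normal in $G$, so $K(p)\cap P$ is a Sylow $p$-subgroup of $K(p)$. Hence $p$ does not divide $|K(p)|$.

*Step 2. If $K$ is a subgroup and $f$ is not constant on $xK$, there is $g\in K$ with $f(xg)\ne f(x)$ whose order has at most $w$ prime divisors.* Choose $g\in K$ of least order with $f(xg)\ne f(x)$. Write $g=h_1\cdots h_b$, where the $h_j$ are the nontrivial prime-power parts of $g$ in $\langle g\rangle$. Every proper subproduct has smaller order than $g$. Thus $f(xh_1^{z_1}\cdots h_b^{z_b})=f(x)$ for all $z\ne(1,\dots,1)$, and (2.3)(1) gives $b\le w$.

*Step 3.* Put $K_0=G$. As long as $f$ is not constant on $xK_{j-1}$, choose $g_j\in K_{j-1}$ as in Step 2. Let $K_j$ be the intersection of $K_{j-1}$ with the groups $K(p)$, for all primes $p$ dividing the order of $g_j$. This uses at most $kw$ further subgroups $N_i$.

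By Step 1, the elements $g_1,g_2,\dots$ have pairwise coprime orders. Also, $f(xg_j)\ne f(x)$ for each $j$. By (2.3)(2), the process stops after at most $2w^2$ steps. □

For the rest of this section, let $G=T_1\times\cdots\times T_m$ be a direct product of nonabelian simple groups. Its Prüfer rank may be large, so we need a different set of coordinates.

If $T_l$ is an alternating group $A_n$, we give it $n$ *coordinates*, namely the points it permutes. For such a point $a$, let $H_a$ be its stabilizer in $G$. Any other factor is given a single coordinate $a$, and $H_a$ is the kernel of the projection onto that factor. Put
$$H_S=\bigcap_{a\in S}H_a,\qquad \operatorname{supp}(g)=\{a:\ g\notin H_a\}.$$
Note that elements with disjoint supports commute. Let $t=\lfloor4\log r\rfloor$.

**Lemma 4.2.** *Every column is a sum of functions, each of which is constant on the left cosets of some $H_S$ with $|S|\le t$.*

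**Proof.** The function $f_i$ is a matrix coefficient of the dual of $V_i$. This dual has the form $W_1\otimes\cdots\otimes W_m$, where $W_l$ is an irreducible $T_l$-module and $\prod\dim W_l\le r$. It is therefore enough to show that the matrix coefficients of $W=W_l$ are sums of functions involving at most $4\log\dim W$ coordinates each. This is clear if $W$ is trivial. If $W$ is nontrivial, then $\dim W\ge2$, which settles the case of a factor with a single coordinate.

Let $T_l=A_n$, with $W$ nontrivial. Then $W$ is a constituent of the restriction of a Specht module $S^\lambda$, and $\dim S^\lambda\le2\dim W$. Transposing $\lambda$ if necessary, we may assume that it has at most $\lambda_1$ rows. Put $u=n-\lambda_1$. By Young's rule, $S^\lambda$ occurs in the permutation module on ordered $u$-tuples of distinct points. The matrix coefficients of that module are spanned by the indicator functions of the conditions $x(a_1)=a_1',\dots,x(a_u)=a_u'$, which involve $u$ coordinates.

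To bound $u$, let $\mu=\max_i(i+\lambda_i-1)$ be the number of antidiagonals of the diagram of $\lambda$, the maximum being taken over its nonempty rows. Filling these antidiagonals one after another, each in any order, produces a standard tableau. Since $c!\ge2^{c-1}$, we get $\dim S^\lambda\ge2^{n-\mu}$.

Suppose the maximum is attained at $i$. If $\lambda_i=1$, then $\mu=i\le\lambda_1$. If $\lambda_i\ge2$, then $u\ge2(i-1)$, so $\mu\le\lambda_1+u/2$. In both cases $n-\mu\ge u/2$. Hence $u\le2\log(2\dim W)\le4\log\dim W$. □

**Theorem 4.3.** *For every column $f$ and every $x\in G$, there is a set $S$ of at most $12t^3$ coordinates such that $f$ is constant on $xH_S$.*

**Proof.** Let $c_1,\dots,c_b$ have disjoint supports, and let $y\in G$. These elements commute, and if $|S|\le t$, all but at most $t$ of them lie in $H_S$. By (4.2), Lemma 2.3 applies to $f(yc_1^{z_1}\cdots c_b^{z_b})$, with $w=t$.

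Now suppose that $f$ is not constant on $xH_S$, for some set $S$. Choose $g\in H_S$ of smallest support with $f(xg)\ne f(x)$. We claim that $|\operatorname{supp}(g)|\le6t$. To see this, we construct elements $c_1,\dots,c_b$, where $b\ge|\operatorname{supp}(g)|/6$, with the following properties: their supports are disjoint subsets of $\operatorname{supp}(g)$, and $gc_j\in H_{a_j}$ for some $a_j\in\operatorname{supp}(c_j)$.

For a non-alternating factor in which $g$ has a nontrivial component, take the inverse of that component. Next consider an alternating factor in which $g$ moves $v>0$ points, so that $v\ge3$. Suppose we have chosen $j<v/6$ disjoint $3$-cycles in this factor. There is a moved point $a$ such that neither $a$ nor $g^{-1}(a)$ has been used. Since $v\ge3j+3$, there is also a third unused moved point. Take the $3$-cycle $c$ on these three points with $c(a)=g^{-1}(a)$. Then $gc$ fixes $a$. In this way the factor supplies at least $v/6$ elements.

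For $z\ne0$, the support of $gc_1^{z_1}\cdots c_b^{z_b}$ is a proper subset of $\operatorname{supp}(g)$. In particular, this element lies in $H_S$. By the choice of $g$, we have $f(xgc_1^{z_1}\cdots c_b^{z_b})=f(x)$ for all $z\ne0$, but not for $z=0$. Now (2.3)(1) gives $b\le t$, which proves the claim.

Start with $S=\emptyset$. As long as $f$ is not constant on $xH_S$, choose $g$ as above and add its support to $S$. The elements chosen have disjoint supports, and each satisfies $f(xg)\ne f(x)$. By (2.3)(2), there are at most $2t^2$ of them. □

## 5. The Main Theorem

It remains to estimate the indices of the subgroups found in §4. We use three facts from group theory.

(a) A $p$-group of Prüfer rank at most $k$ has a powerful subgroup of index at most $p^{k(1+\lceil\log k\rceil)}$, and this subgroup is a product of $k$ cyclic groups [DDMS: Theorem 2.13, Corollary 2.8]. Hence such a group, if it has exponent $e$, has order at most $e^{2k^2}$.

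(b) For a finite group $H$, let $F$ and $F^*$ be its Fitting subgroup and its generalized Fitting subgroup. Then $F^*/F$ is a direct product of nonabelian simple groups, and $F^*$ contains its own centralizer in $H$ [As: §31].

(c) Every nonabelian simple group $T$ has even order. With finitely many exceptions, $T$ is alternating or of Lie type. If $T$ is of Lie type in characteristic $p$, the order formulas give $|T|\le|P|^3$ for a Sylow $p$-subgroup $P$. If such a group has a nontrivial complex representation of degree $d$, then $\log|T|=O(\log^2d)$. Indeed, for Lie rank $\ell$ over $\mathbb F_q$ we have $\log|T|=O(\ell^2\log q)$, while $\ell\log q=O(\log d)$ by the bounds of Landazuri and Seitz [LaS].

**Lemma 5.1.** *If $G$ has Prüfer rank at most $k$, then $\log[G:N_i]=O(k^4\log r)$ for every $i$.*

**Proof.** The group $H=G/N_i$ acts faithfully and irreducibly on $V_i$. Put $B=(2r^2)^{2k^2}$. An element of $H$ of prime-power order has an eigenvalue of that same order. By (2.2) and (a), every Sylow subgroup of $H$ has order at most $B$.

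We claim that $|F|\le B$ as well. Write $F=\prod F_p$ as the product of its Sylow subgroups, and let $e_p$ be the exponent of $F_p$. By Clifford's theorem, the restriction of $V_i$ to $F$ is a sum of $H$-conjugates of one irreducible representation $\tau=\bigotimes\tau_p$. Since $F_p$ is normal in $H$ and acts faithfully on $V_i$, the group $\tau_p(F_p)$ has exponent $e_p$.

Choose $g_p\in F_p$ such that $\tau_p(g_p)$ has an eigenvalue of order $e_p$. Then $\tau(\prod g_p)$ has an eigenvalue of order $\prod e_p$. By (2.2), $\prod e_p\le2r^2$, and the claim follows from (a).

The group $F^*/F$ has at most $k$ simple factors, because each contains an involution. A factor of Lie type has order at most $B^3$ by (c). A factor $A_n$ contains an elementary abelian $3$-group of rank $\lfloor n/3\rfloor$, so $n\le3k+2$ and $|A_n|\le B^{O(1)}$. The remaining factors have bounded order. Thus
$$\log|F^*|=O(k\log B)=O(k^3\log r).$$
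Finally, $F^*$ is generated by $k$ elements, so it has at most $|F^*|^k$ automorphisms. By (b), $|H|\le|F^*|^{k+1}$. □

**Theorem 5.2.** *Parts* (B) *and* (C) *of the Main Theorem hold. Moreover, $D(M)=O(\log^6r)$ whenever $M$ is invariant under a direct product of nonabelian simple groups.*

**Proof.** The abelian case of (B) is (3.1). In general, (5.1) allows us to apply (4.1) with some $R>r$ such that $\log R=O(k^4\log r)$. There are at most $R^{2kw^3}$ intersections of at most $2kw^3$ of the $N_i$, and each has index at most $R^{2kw^3}$. By (2.4),
$$D(M)=O(\log r\cdot k\log^4R)=O(k^{17}\log^5r).$$

Next, let $G=T_1\times\cdots\times T_m$ be as in §4. Each factor acts nontrivially on some $V_i$, and at most $\log r$ factors act nontrivially on any one $V_i$. Hence $m\le r\log r$.

A factor $A_n$ contains an element of prime order $p>n/2$, by Bertrand's postulate. So $n<2(r+1)$ by (2.2). Every other factor has order at most $2^{O(\log^2r)}$ by (c). Thus there are $r^{O(1)}$ coordinates, and each $H_a$ has index at most $2^{O(\log^2r)}$. By (4.3), we may apply (2.4) with $\log L=O(t^3\log^2r)=O(\log^5r)$. This gives $D(M)=O(\log^6r)$.

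Finally, in the situation of (C), regard $G$ as a primitive permutation group on the rows of the original matrix. A minimal normal subgroup $G_0$ of $G$ is transitive, so $M$ is $G_0$-invariant. Also, $G_0$ is a direct product of isomorphic simple groups. It is not a $p$-group, since the number of rows divides $|G_0|$ and is not a prime power. Its simple factors are therefore nonabelian, and the preceding case applies. □

## 6. Circulant Matrices of Large Complexity

The circulants are not so special that $D(M)=O(\log r)$. In fact, the nearly quadratic separation of Göös, Pitassi and Watson can be realized among them. We need two known results.

By [GPW], for every large $t$ there is a Boolean function $F$ of $n=O(t^2\log t)$ variables whose degree is $O(t\log t)$, and whose decision trees all have depth at least $t^2$.

The second result is the simulation theorem of [CKLM]. There is an absolute constant $C$ with the following property. Let $b=\lceil C\log n\rceil$, and let $F$ be a Boolean function of $n$ variables. Then the matrix with entries
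$$F(\langle u_1,v_1\rangle,\dots,\langle u_n,v_n\rangle),\qquad u_i,v_i\in\mathbb F_2^{\,b},$$
has communication complexity at least a positive constant times $b$ times the decision tree depth of $F$.

**Proposition 6.1.** *There are a constant $c>0$ and circulant matrices $M$ of zeros and ones, of arbitrarily large rank $r$, with $D(M)\ge c\,(\log r)^2/(\log\log r)^3$.*

**Proof.** Take $F$ and $b$ as above, and identify $\mathbb F_2^{\,b}$ with $\{0,\dots,2^b-1\}$ by binary expansion. Let $p_1<\dots<p_n$ be the first $n$ primes exceeding $4^b$, so that $p_n\le n^{O(1)}$. Choose functions $\gamma_i:\mathbb Z/p_i\to\{0,1\}$ with $\gamma_i(u+2^bv)=\langle u,v\rangle$ for $0\le u,v<2^b$. For $N=p_1\cdots p_n$, define
$$f(x)=F(\gamma_1(x),\dots,\gamma_n(x))\qquad(x\in\mathbb Z/N),$$
and let $M=(f(x+y))$.

By the Chinese Remainder Theorem, $M$ contains the matrix of the simulation theorem as a submatrix. So $D(M)\ge c_1t^2\log t$ for some $c_1>0$. On the other hand, $f$ is a sum of at most $(n+1)^{\deg F}$ functions, each having a period at most $p_n^{\deg F}$. Hence $\log r=O(t\log^2t)$.

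A matrix of zeros and ones of rank $r$ has at most $2^r$ distinct rows, so $D(M)\le r+1$. Therefore $r\to\infty$ with $t$, and the two estimates give the result. □

## 7. An Application to Graph Colouring

It was once conjectured that the chromatic number $\chi(\Gamma)$ of a graph with at least one edge is at most the rank of its adjacency matrix. This was disproved by Alon and Seymour [AS]. The log-rank conjecture predicts instead a quasi-polynomial bound [LS], which we can now establish for several classes of graphs.

**Theorem 7.1.** *Let $\Gamma$ be a finite simple graph whose adjacency matrix has rank $r\ge2$.*

(1) *If $\Gamma$ is a circulant graph, then $\log\chi(\Gamma)=O(\log^3r)$.*

(2) *If $\Gamma$ has a vertex-transitive group of automorphisms of Prüfer rank $k$, then $\log\chi(\Gamma)=O(k^{17}\log^5r)$.*

(3) *If $\Gamma$ is vertex-primitive and its order is not a prime power, then $\log\chi(\Gamma)=O(\log^6r)$.*

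**Proof.** Fix an optimal protocol for the adjacency matrix $M$. Colour each vertex $x$ by the conversation that takes place on the input $(x,x)$. If $x$ and $y$ receive the same colour, that same conversation takes place on $(x,y)$. Its outcome is $0$, so $x$ and $y$ are not adjacent. Thus $\chi(\Gamma)\le2^{D(M)}$, and the Main Theorem applies. □

We note in closing that the rank must be taken in characteristic $0$, even for circulants. Let $\gamma$ generate the multiplicative group of $\mathbb F_{2^n}$, and let $M=(\operatorname{Tr}\gamma^{x+y})$, where $x,y\in\mathbb Z/(2^n-1)$. This matrix has rank $n$ over $\mathbb F_2$. Up to the order of its rows and columns, it is the inner product matrix of $\mathbb F_2^{\,n}$ with the zero row and column removed. It has rank $2^n-1$ over $\mathbb Q$, so $D(M)\ge\log(2^n-1)$.
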